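\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsfonts,amsmath,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\ip}[1]{\langle #1 \rangle}

\begin{document}

\title{Motifs imply geometry in networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Degree and clustering have been proposed as structural properties that guarantee that a sparse network has a one-dimensional latent geometry. They are not sufficient. Here we prove that finitely many motifs are sufficient, in every dimension and at every average degree. For each $d$ there is a number $N$ with the following property. If, at every node of an ensemble with conditionally independent edges, the expected counts of motifs with at most $N$ nodes equal those of random geometric graphs in $\R^d$, then the ensemble is exactly the ensemble of random geometric graphs on a flat $d$-dimensional manifold. Only the large-scale topology of the manifold is left free. We assume no metric, no regularity of the connection probability, and no entropy maximization. The proof expresses squared distance through motif counts, and then shows that three identities for common neighbors force the latent space to be a uniform continuum.
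\end{abstract}

An ensemble in statistical mechanics is specified by a few averages, such as energy and particle number. One would like to specify network ensembles in the same way, because only finitely many properties of a network can ever be compared with a model. For dense graphs this is the subject of finite forcibility. The densities of edges and four-cycles single out the Erd\H{o}s--R\'enyi ensemble~\cite{CGW}. Finitely many subgraph densities single out each stochastic block model~\cite{LSos}, and also some models with a continuum of node types~\cite{LSz}. Most real networks, however, are sparse.

The basic sparse model with a latent space is the Gilbert random geometric graph~\cite{Gilbert,Penrose}. Its nodes form a Poisson process in $\R^d$, and two nodes are linked if their distance is less than $1$. Much can be learned from a graph once it is assumed to be geometric: it can be told apart from an Erd\H{o}s--R\'enyi graph~\cite{BDER}, and the underlying manifold can be reconstructed~\cite{HJM}. Krioukov~\cite{Krioukov} raised the converse question. Which properties, stated without reference to any space, guarantee that a random graph is geometric? From an approximate solution of the stationarity equation for entropy, he argued that fixing the expected degree and a strong clustering at every node gives geometric graphs on the real line.

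Later work has shown the limits of clustering as evidence of geometry. Typical regular graphs with many triangles consist of cliques or near-cliques and an almost triangle-free remainder~\cite{HLM}. Triangle counts can fail to detect hyperbolic geometry~\cite{MLS}. Clustering occurs without geometry both with correlated edges~\cite{ABS} and with independent ones~\cite{CHG}. These results are negative or give necessary conditions. We know of no proved sufficient condition for the Gilbert ensemble. The nearest sparse analogue is deterministic: graphs that look locally like the lattice $\mathbb Z^d$ are quotients of it~\cite{BE}.

Here we prove a condition that is both necessary and sufficient, in every dimension. We use the sparse graphons of~\cite{Krioukov}, on any $\sigma$-finite standard measure space $(\Omega,\mu)$. A graphon is a symmetric measurable function $p:\Omega^2\to[0,1]$. In the ensemble $\G(p)$, nodes form a Poisson process of intensity $\mu$, and nodes at $x$ and $y$ are linked independently with probability $p(x,y)$. A motif $F$ is a connected simple graph with a marked node $0$. The expected number of its labeled copies at a node located at $x=x_0$ is
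\begin{equation}
t_F(x)=\int\prod_{ij\in E(F)}p(x_i,x_j)\prod_{i\neq0}d\mu(x_i).
\end{equation}
Let $\bar t_F$ be this number in the Gilbert ensemble in $\R^d$ with average degree $\bar k$. The node density there is $\bar k/\omega$, where $\omega$ is the volume of the open unit ball $\B$. We write $\Theta$ for the Heaviside function.

\medskip
\noindent{\bf Theorem.} {\it For every $d\geq1$ there is an integer $N_d$ such that, for every $N\geq N_d$, every $\bar k>0$, and every graphon $p$, the following are equivalent.

(i) For every motif $F$ with at most $N$ nodes, $t_F(x)=\bar t_F$ for almost every $x$.

(ii) There are a complete flat $d$-dimensional Riemannian manifold $M$, possibly disconnected and with no geodesic loop shorter than $N$, and a map $\Psi:\Omega\to M$ that carries $\mu$ to $\bar k/\omega$ times the volume, such that almost everywhere
\begin{equation}\label{eq:main}
p(x,y)=\Theta\big(1-\operatorname{dist}(\Psi x,\Psi y)\big).
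\end{equation}}

Under (i), therefore, $\G(p)$ has exactly the distribution of the Gilbert graph on $M$. For $d=1$ the components of $M$ are lines and long circles. In general they are copies of $\R^d$ or its large quotients, such as tori. The implication from (ii) to (i) shows that no finite list of motifs can remove this freedom. The conclusion holds for every graphon that meets the constraints, and so in particular for any entropy maximizer among them.

Motifs beyond triangles are needed even on the line. At unit density the geometric graphon $\Theta(\bar k/2-|x-y|)$ has degree $\bar k$, clustering $3/4$, and zero graphon entropy. Now cut the line into intervals of length $4\bar k/3$, and set $p=3/4$ within each interval and $p=0$ otherwise. Every node again has expected degree $\bar k$ and clustering $3/4$, while the entropy per node is positive. Thus the line does not maximize entropy at clustering $3/4$, the value at which the approximations of~\cite{Krioukov} are stated to become exact.

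We now derive (ii) from (i). Rescaling $\mu$ multiplies $t_F$ by a power of the scale, so we take $\bar k=\omega$. We call the graphon $\Theta(1-|x-y|)$ on $\R^d$ the \emph{model}. All statements about points of $\Omega$ are meant almost everywhere. The appendix shows first that (i) forces $p$ to take only the values $0$ and $1$. Let $w_j(x,y)$ be the total weight of $j$-step walks from $x$ to $y$, so that $w_1=p$ and $c=w_2$ counts common neighbors. Let $\N_j(x)$ be the set of $y$ with $(w_1+\dots+w_j)(x,y)>0$, and let $\N(x)=\N_1(x)$.

A \emph{count} is a function of several root nodes that is a finite linear combination of integrals of products of $p$ over further nodes, each linked by a path to a root. Counts are bounded because degrees are. Products of counts are counts because $p^2=p$. Suppose that a count $X(x,y_1,\dots,y_n)$ vanishes in the model for all $y_i\in\N_j(x)$. Then
\begin{equation}\label{eq:transfer}
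\int X^2\prod_i(w_1+\dots+w_j)(x,y_i)\,d\mu(y_i)
\end{equation}
is a linear combination of the $t_F(x)$. It vanishes for $p$ too if $N$ is large enough, and hence so does $X$. This use of squares is standard in the dense theory~\cite{LSz}. We transfer only finitely many identities from the model in this way, and $N_d$ is the size of the largest motif that the proof uses.

The first main step, proved in the appendix, is that squared distance is a count. There is a symmetric count $Q$ such that, in the model,
\begin{equation}\label{eq:Q}
Q(x,y)=|x-y|^2\qquad\text{for almost all pairs with }|x-y|<6.
\end{equation}
We evaluate the same count on $p$, and put $g_x(y,z)=[Q(x,y)+Q(x,z)-Q(y,z)]/2$ and $\kappa=\omega/(d+2)$. In the model $g_x(y,z)=\ip{y-x,z-x}$. The following identities therefore transfer to $p$, for $y,y'\in\N_3(x)$ and with integrals over $z\in\N(x)$:
\begin{equation}\label{eq:gram}
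\begin{aligned}
\int g_x(y,z)g_x(z,y')\,d\mu&=\kappa\,g_x(y,y'),&\qquad \int g_x(y,z)^2\,d\mu&=\kappa\,Q(x,y),\\
\int Q(x,z)\,d\mu&=d\kappa,& \int g_x(y,z)\,d\mu&=0.
\end{aligned}
\end{equation}
They say that $g_x/\kappa$ is the kernel of an orthogonal projection on $L^2(\N(x))$. Its squared Hilbert--Schmidt norm, and hence its rank, is $d$. Choose an orthonormal basis $e_x=(e_{x,1},\dots,e_{x,d})$ of its range, measurably in $x$ by the Gram--Schmidt process, and set $v_x(y)=\kappa^{-1/2}\int g_x(y,z)e_x(z)\,d\mu(z)$. By~(\ref{eq:gram}), the map $v_x:\N_3(x)\to\R^d$ satisfies
\begin{equation}\label{eq:chart}
|v_x(y)|^2=Q(x,y),\qquad |v_x(y)-v_x(y')|^2=Q(y,y').
\end{equation}
On $\N(x)$ it has mean zero and second-moment matrix $\kappa I$, so its values there affinely span $\R^d$.

These charts fit together. If $y\in\N(x)$, then $v_x$ and $v_y$ induce the same distances on $\N_2(y)$. Hence $v_x=\tau_{xy}\circ v_y$ there for a unique isometry $\tau_{xy}$ of $\R^d$, with $\tau_{xy}(0)=v_x(y)$ and $\tau_{yx}=\tau_{xy}^{-1}$. For a walk $x,z,y$, the product $\tau_{xz}\tau_{zy}$ is the unique isometry that takes $v_y$ to $v_x$ on $\N(y)$. It does not depend on $z$, and we denote it by $\tau_{xy}$ as well.

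So far the nodes could still sit on a fine lattice or a fractal in these charts. The second main step rules this out. For $y\in\N_2(x)$ write $s=v_x(y)$, $u=v_x(z)$, $h(u)=1-|u|^2$, and $\eta(u)=h(u)h(s-u)$. We impose three identities, with integrals over the common neighbors $z\in\N(x)\cap\N(y)$:
\begin{equation}\label{eq:lens}
\int(2u-s)\,\eta\,d\mu=0,\qquad \int\partial_i\eta\,d\mu=0,\qquad \int\partial_i(u_j\eta)\,d\mu=0.
\end{equation}
In the model the first holds by the symmetry $u\mapsto s-u$. The other two hold by Stokes' theorem, since $\eta$ vanishes on the boundary of the region. (Stokes identities are also used for forcing in~\cite{LSz}.) The squared norm of each vector or matrix in~(\ref{eq:lens}) is a double integral of a polynomial in inner products. It is thus a count, and the identities transfer to $p$. They remain true when the chart is rotated. We will deduce from them Stokes identities of every degree. The argument is modeled on the uniqueness of the canonical commutation relations, with a derivative appearing as a ratio of two commuting operators.

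Let $E(d)$ be the isometry group of $\R^d$ with its Haar measure, which is invariant on both sides. A framed node is a pair $\xi=(x,\gamma)\in\Omega\times E(d)$, and its position is $\varphi(\xi)=\gamma(0)$. For $y\in\N_2(x)$ put $\xi y=(y,\gamma\tau_{xy})$. The displacement $\varphi(\xi y)-\varphi(\xi)$ is $v_x(y)$ rotated by $\gamma$, and it is bounded. For a continuous function $P$, define on $L^2(\Omega\times E(d))$ the operator
\begin{equation}
(T_Pf)(\xi)=\int_{\N(x)}P\big(\varphi(\xi y)-\varphi(\xi)\big)\,f(\xi y)\,d\mu(y).
\end{equation}
The map $(\xi,y)\mapsto(\xi y,x)$ preserves the measure on edges and reverses the displacement. So $T_P$ is bounded, and for real $P$ its adjoint is $T_{P(-\,\cdot)}$. Since $\tau_{xz}\tau_{zy}$ does not depend on $z$,
\begin{equation}\label{eq:product}
(T_PT_Sf)(\xi)=\int d\mu(y)\,f(\xi y)\int_{\N(x)\cap\N(y)}P(u)S(s-u)\,d\mu(z),
\end{equation}
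where $u$ and $s$ are now the displacements of $z$ and $y$. Also, for $\theta\in\R^d$,
\begin{equation}\label{eq:conj}
e^{-\mathrm i\theta\cdot\varphi}\,T_P\,e^{\mathrm i\theta\cdot\varphi}=T_{Pe^{\mathrm i\theta\cdot u}},
\end{equation}
and the right side is analytic in $\theta$ in the operator norm. Any relation among these operators may therefore be differentiated by the Leibniz rule, with $T_P\mapsto T_{u_jP}$.

Fix an index $i$, and for polynomials $P,S$ write
\[
A_P=T_{hP},\qquad D_P=T_{\partial_i(hP)},\qquad U=A_1,\qquad \{P,S\}=D_PA_S-A_PD_S .
\]
The operator $U$ is self-adjoint. By~(\ref{eq:product}), the identities~(\ref{eq:lens}) give
\begin{equation}\label{eq:base}
A_{u_j}U=UA_{u_j},\qquad D_1U=UD_1,\qquad \{u_j,1\}=0.
\end{equation}

We claim first that every $A_P$ vanishes on $\ker U$. Fix a vector $e$ and let $U_n=A_{(e\cdot u)^n}$. Suppose that $U_kf=0$ for all $k\leq n$. Differentiating $UU_1=U_1U$ in the direction $e$ a total of $n$ times gives
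\[
\sum_{k=0}^n\binom nk\big(U_kU_{n-k+1}-U_{k+1}U_{n-k}\big)=0 .
\]
Applied to $f$, this leaves $UU_{n+1}f=0$. On the other hand, for any $f'\in\ker U$ and real $t$, (\ref{eq:conj}) gives
\[
0=\ip{f',Ue^{\mathrm ite\cdot\varphi}f}=\Big\langle e^{-\mathrm ite\cdot\varphi}f',\sum_{k>n}\frac{(\mathrm it)^k}{k!}U_kf\Big\rangle .
\]
Dividing by $t^{n+1}$ and letting $t\to0$, as in the virial theorem, we find that $U_{n+1}f$ is orthogonal to $\ker U$. Hence $U_{n+1}f=0$. The powers $(e\cdot u)^n$ span the polynomials, so the claim follows by induction. Taking adjoints, we get $\Pi A_P=A_P\Pi=A_P$, where $\Pi$ projects onto $(\ker U)^\perp$.

We claim next that $\{P,S\}=0$ for all $P$ and $S$. The derivative of $D_P$ is $D_{u_jP}-\delta_{ij}A_P$. So differentiating a relation $\{P,S\}=0$ gives
\begin{equation}\label{eq:move}
\{u_jP,S\}=-\{P,u_jS\}.
\end{equation}
With~(\ref{eq:base}), this proves the claim for total degree at most $1$. Assume it for total degree at most $n$, where $n\geq1$, and take monomials $P,S$ of total degree $n+1$. By~(\ref{eq:move}) we can move variables between them, so we may suppose that both have degree at most $n$. Then $D_PU=A_PD_1$ and $D_1A_S=UD_S$. The operator $R_\epsilon=U(U^2+\epsilon)^{-1}$ commutes with $D_1$, and therefore
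\[
D_PUR_\epsilon A_S=A_PD_1R_\epsilon A_S=A_PR_\epsilon D_1A_S=A_PR_\epsilon UD_S .
\]
As $\epsilon\downarrow0$, $UR_\epsilon$ tends strongly to $\Pi$. The first claim then gives $D_PA_S=A_PD_S$, which completes the induction.

In particular $D_PU=A_PD_1$. By dominated convergence we may apply this relation to the constant function $1$. From~(\ref{eq:gram}) we have $U1=\omega-d\kappa>0$ and $D_11=0$, so $D_P1=0$. Let $\nu_x$ be the image of $\mu|_{\N(x)}$ under $v_x$. We have shown that, after a rotation,
\begin{equation}\label{eq:stokes}
\int\partial_i(hP)\,d\nu_x=0
\end{equation}
for all $i$ and all polynomials $P$. Since $\nu_x$ has bounded support, (\ref{eq:stokes}) extends to all smooth $P$. Taking $P$ supported off the unit sphere shows that $\nu_x$ has a locally constant density there, which must be zero outside $\B$. The part of $\nu_x$ in $\B$ then contributes nothing to~(\ref{eq:stokes}). Taking $P=u_i$ and summing over $i$ shows that the sphere has no mass. The total mass is $\omega$, so \emph{$\nu_x$ is Lebesgue measure on $\B$}.

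The last step uses clustering. We now know that $Q<1$ on edges. By~(\ref{eq:chart}), for $y,z\in\N(x)$,
\[
p(y,z)\leq\Theta\big(1-|v_x(y)-v_x(z)|\big).
\]
Integrate over $y$ and $z$. The left side gives the triangle count at $x$, and the right side gives the triangle count of the model. These are equal by (i), so
\begin{equation}\label{eq:local}
p(y,z)=\Theta\big(1-|v_x(y)-v_x(z)|\big)\qquad\text{for }y,z\in\N(x).
\end{equation}
Every neighborhood is thus exactly a Euclidean unit ball with uniform density and the Gilbert rule. In the appendix we assemble these balls into $M$ and prove the converse, which completes the proof of the theorem.

Several questions remain. Our $N_d$ is finite and independent of $\bar k$, but the proof gives no useful bound on it. The example above shows only that $N_1\geq4$. The constraints are exact expectations in an ensemble, and we give no error estimate for a single finite network. We also leave open the soft, hyperbolic, and Lorentzian ensembles discussed in~\cite{Krioukov}. For those, the present argument suggests looking first for a motif formula for distance or proper time.

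\vspace{1cm}\centerline{\large\bf Appendix}
\medskip

Here we supply the steps deferred above. We show that $p$ takes only the values $0$ and $1$, then construct the count $Q$ in four steps carried out in the model, and finally build the manifold.

\medskip
{\bf Notations and definitions.} Let $\omega_j$ be the volume of the unit ball in $\R^j$, with $\omega_0=1$. Two unit balls at distance $t\leq2$ overlap in volume
\begin{equation}\label{eq:V}
V(t)=\omega-2\omega_{d-1}\int_0^{t/2}(1-s^2)^{(d-1)/2}\,ds,
\end{equation}
which is strictly decreasing in $t$. We set $V(t)=0$ for $t>2$. In the model $c(x,y)=V(|x-y|)$. Put
\[
\beta_d(n)=2\sum_{i=0}^d\binom{n-1}{i}.
\]
Half-spaces cut exactly $\beta_d(n)$ subsets from $n$ points in general position in $\R^d$~\cite{Cover}. Also, $n$ spheres divide $\R^d\cup\{\infty\}$ into at most $\beta_d(n)$ regions. Indeed, a new sphere adds at most as many regions as the number of pieces into which the other spheres cut it, and $\beta_d(n)=\beta_d(n-1)+\beta_{d-1}(n-1)$, with $\beta_d(1)=\beta_0(n)=2$.

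\medskip
{\bf The graphon takes only the values 0 and 1.} We follow an idea of~\cite{LSz2}. Take nodes $x_1,\dots,x_{d+2}$, and a node $y_I$ for each nonempty $I\subseteq\{1,\dots,d+2\}$. Integrate
\[
\prod_I\ \prod_{i\in I}p(x_i,y_I)\prod_{i\notin I}\big[1-p(x_i,y_I)\big]
\]
over all nodes but $x_1$. The result is a linear combination of the $t_F(x_1)$. It is zero in the model, because $2^{d+2}-1>\beta_d(d+2)=2^{d+2}-2$. If $0<p<1$ on a set of positive measure, then $\epsilon<p<1-\epsilon$ on a positive-measure subset of a square of finite measure. By H\"older's inequality, every complete bipartite graph has positive density in that subset. The integral is then positive for a set of $x_1$ of positive measure, contradicting (i).

\medskip
{\bf Overlaps of balls give rational functions of position.} For odd $d$, an \emph{anchor} is a point $a$, and we put $\psi(z)=[\omega-c(a,z)]^2$. By~(\ref{eq:V}), this count is a nonconstant polynomial in $z$ when $|z-a|<1$. We then call the anchor \emph{valid} for $z$.

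For even $d=2m+2$ the function $V$ is transcendental. An anchor is now a pair $(a,b)$, and $\psi=\Phi^2$, where
\[
\Phi=2c(a,b,z)-c(a,b)-c(a,z)-c(b,z)+\omega
\]
and $c(a,b,z)$ counts the common neighbors of three nodes. In the model, $\Phi+2\omega$ is the volume of the union of the three unit balls plus the volume of their intersection. We compute it by splitting into nearest-point and farthest-point cells, as in~\cite{Csikos}. The planar case is known from the theory of hard disks~\cite{Kratky}.

Both volumes are integrals of $g_0(\rho^2)$ over the plane of the triangle $abz$, where $g_0(\sigma)=\omega_{d-2}(1-\sigma)^m$ for $\sigma<1$ and $g_0(\sigma)=0$ otherwise. Here $\rho$ is the distance to the nearest vertex for the union, and to the farthest vertex for the intersection. Let $G(\sigma)=\int_0^1g_0(\lambda^2\sigma)\lambda\,d\lambda$. This is a polynomial of degree $m$ for $\sigma\leq1$, and it equals $\omega/(2\pi\sigma)$ for $\sigma\geq1$. The planar field $w\,G(|w|^2)$ has divergence $g_0(|w|^2)$.

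In either splitting the three cells are wedges at the circumcenter, bounded by rays of the perpendicular bisectors, with opening angles that sum to $2\pi$. Let $q_1,q_2,q_3$ be the squared side lengths, $n_e=q_1+q_2+q_3-2q_e$, and $H=\sum_eq_en_e$, which is $16$ times the squared area. The signed distance from side $e$ to the circumcenter is $\ell_e=n_e\sqrt{q_e}/(2\sqrt H)$. By the divergence theorem the two volumes are
\[
\omega+\sum_e\sqrt{q_e}\int_{-\infty}^{\ell_e}G(q_e/4+s^2)\,ds,\qquad
\omega-\sum_e\sqrt{q_e}\int_{\ell_e}^{\infty}G(q_e/4+s^2)\,ds .
\]
Adding them gives
\begin{equation}\label{eq:Phi}
\Phi=H^{-1/2}\sum_eq_en_e\int_0^1G\Big(\frac{q_e}{4}\Big[1+\frac{\lambda^2n_e^2}{H}\Big]\Big)\,d\lambda .
\end{equation}
We call $(a,b)$ valid for $z$ if the circumradius $R$ is at most $1$. Then only the polynomial branch of $G$ occurs, and
\begin{equation}\label{eq:psi}
\psi=Z^2/H^{2m+1},
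\end{equation}
where $Z$ and $H$ are polynomials in $(a,b,z)$. For $d=2$ this is simply $\psi=H/4$.

Validity can be certified by adjacencies. Suppose that four points are adjacent, among $a,b,z$, to exactly $\{a,b,z\}$, $\{a,b\}$, $\{a,z\}$, and $\{b,z\}$. Write the circumcenter as $o=\sum_i\lambda_ix_i$ with $\sum_i\lambda_i=1$, where the $x_i$ are the vertices. For every point $w$,
\[
\sum_i\lambda_i\big(|w-x_i|^2-1\big)=|w-o|^2+R^2-1.
\]
At most one $\lambda_i$ is negative, so one of the four points makes every term on the left nonpositive. Hence $R\leq1$.

\medskip
{\bf These rational functions generate the quadratic polynomials.} In this step $\psi$ denotes the polynomial or rational expression, for all $z$. We prove that there are $K$ and $J$ such that, for almost every choice of $K$ anchors, every polynomial in $z$ of degree at most $2$ is a polynomial of degree at most $J$ in the corresponding $\psi_1,\dots,\psi_K$.

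Take any dense sequence of anchors, and let $\mathcal R\subset\C(z)$ be the $\C$-algebra generated by their functions $\psi$. We first show that $\mathcal R$ contains a nonconstant polynomial. This is clear for odd $d$ and for $d=2$, so let $d\geq4$ be even.

We extend~(\ref{eq:psi}) to complex anchors, using the bilinear dot product. Let $e=a-b\neq0$ be isotropic, meaning $e\cdot e=0$. Then $q_3=0$ and $H=-(q_1-q_2)^2=-4[(z-a)\cdot e]^2$. Formula~(\ref{eq:Phi}) becomes
\begin{equation}\label{eq:iso}
\psi=-f_e(z-a)^2,\qquad f_e(z)=\chi(z\cdot z)-\chi(z\cdot z+2z\cdot e),
\end{equation}
where $\chi(q)=q\int_0^1G\big(q(1-\lambda^2)/4\big)d\lambda$ is a polynomial of degree $m+1$. The leading part of $f_e$ is a nonzero multiple of $(z\cdot z)^m\,z\cdot e$. So $\Delta^mf_e$ is a nonzero multiple of $z\cdot e$ plus a constant, where $\Delta$ is the Laplacian. The span of the translates of a polynomial contains all its derivatives, so $\Delta^mf_e$ is a linear combination of translates of $f_e$.

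\emph{The fraction field $L$ of $\mathcal R$ is $\C(z)$.} Consider the linear equations $X(a,b)=\psi(a,b)Y(a,b)$, one for each anchor of the sequence, for the coefficients of polynomials $X,Y$ in $(a,b)$ of suitably bounded degree. They have coefficients in $L$ and a nonzero solution over $\C(z)$, hence a nonzero solution over $L$. By density, $\psi=X/Y$ identically. In lowest terms the denominator divides $H^{2m+1}$, so $L$ contains $\psi$ for every complex anchor with $H\not\equiv0$. In particular it contains the polynomials~(\ref{eq:iso}). Their span is invariant under translations and rotations, so it contains every linear function. Thus $L=\C(z)$.

\emph{Each $z_i$ is integral over $\mathcal R$.} It suffices to show that $v(z_i)\geq0$ for every valuation $v$ of $\C(z)$ that is nonnegative on $\mathcal R$~\cite[Cor.~5.22]{AM}. Suppose instead that $v_0=\min_iv(z_i)<0$. For a polynomial $Y$ in $(a,b)$ over $\C(z)$, let $v(Y)$ be the least value of its coefficients. Then $v(Y(a,b))\geq v(Y)$ for all complex $(a,b)$, with equality outside a proper algebraic set. Some anchor of the dense sequence gives equality for both $Z$ and $H$, and therefore
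\[
2v(Z)\geq(2m+1)v(H).
\]
Also $v(H)\geq2v_0$, since $H$ is quadratic in $z$. The vectors $e$ with $v(z\cdot e)>v_0$ form a proper subspace, and isotropic vectors span $\C^d$. So we can choose an isotropic $e$ with $v(z\cdot e)=v_0$. For every $a$ and $b=a-e$ we then have $v(H(a,b))=2v_0=v(H)$, and hence $v(\psi(a,b))\geq0$. By~(\ref{eq:iso}), every translate of $f_e$ has nonnegative value. So does $\Delta^mf_e$, which contradicts $v(z\cdot e)<0$.

It follows that $\mathcal R[z]$ is a finitely generated $\mathcal R$-module inside $L$. Hence $\delta\,\mathcal R[z]\subset\mathcal R$ for some nonzero $\delta\in\mathcal R$. Write $\delta=\delta_1/\delta_2$ with polynomials $\delta_1,\delta_2$. Then $\delta_1z_1=\delta\,\delta_2z_1$ is a nonconstant polynomial in $\mathcal R$, as required.

We now return to any $d$. For a tuple $\alpha$ of $K$ anchors, let $\mathcal P(\alpha)$ be the space of polynomials in $z$ that are polynomials of degree at most $J$ in the $\psi_j$. Their degrees in $z$ are bounded in terms of $J$. For a fixed subspace $\mathcal V'$, the condition $\mathcal P(\alpha)\subset\mathcal V'$ is a condition on the ranks of matrices with entries polynomial in $\alpha$. So it holds either for almost all $\alpha$ or for almost none.

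Independent Gaussian anchors are dense almost surely. By the above, there are thus $K$ and $J$ for which $\mathcal P(\alpha)$ contains a nonconstant polynomial for almost all $\alpha$. Let $\mathcal V$ be the smallest space that contains $\mathcal P(\alpha)$ for almost all $\alpha$. It is invariant under Euclidean motions, so it contains all affine functions. Each further independent tuple almost surely enlarges any given proper subspace of $\mathcal V$, so $\dim\mathcal V$ tuples span it. Replacing $K$ by $K\dim\mathcal V$ and $J$ by $2J$ proves the assertion.

\medskip
{\bf A finite subgraph supplies valid anchors.} We construct a connected graph with a marked node $x$, which we call the \emph{scaffold}. A \emph{placement} is a choice of positions for its other nodes at which the model induces exactly this graph. Placements will have positive measure. Moreover, for almost every placement and almost every $z$ with $|z-x|<6$, the set of unmarked nodes adjacent to $z$ will select, by a fixed rule, an anchor that is valid for $z$.

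Let $y_1,\dots,y_n$ be a largest set of points at mutual distances greater than $1$ in the open ball of radius $6$ about $x$. Join each $y_j$ to $x$ by six steps shorter than $1$. In any placement the $y_j$ stay in this ball and stay pairwise nonadjacent. By maximality, almost every $z$ in the ball is adjacent to some $y_j$. For odd $d$ the first such $y_j$ is the anchor.

For even $d$, note that $z$ is also nonadjacent to some $y_j$. Otherwise the $n$ points would fit in a unit ball, which could be centered at $x$ and supplemented by one more point. Let $C$ be a fine finite net of $\B$ in general position, containing two points $o_1,o_2$ near the center. If a half-space $X_0$ separates $o_1$ from $o_2$, then there are half-spaces $X_1,X_2$ such that each of
\begin{equation}\label{eq:four}
X_0\cap X_1\cap X_2,\quad (X_1\cap X_2)\setminus X_0,\quad (X_0\cap X_1)\setminus X_2,\quad (X_0\cap X_2)\setminus X_1
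\end{equation}
meets $C$. Indeed, in coordinates with $X_0=\{u_1>\theta\}$ and $\theta$ small, take $\{u_1\pm u_2<1/2\}$.

Connect all the $y_j$ by chains of very short steps. For each step add a scaled copy of $C$ with $o_1,o_2$ at the ends of the step. At this small scale, every subset cut from the copy by a half-space is also cut by a unit ball. For each nonempty such subset, add a \emph{witness} node adjacent, within the copy, to exactly that subset. In either parity of $d$, we finally perturb all points so that no distance equals $1$. The resulting graph is the scaffold.

Consider now any generic placement, for even $d$. The witnesses, together with a distant point, occupy $\beta_d(|C|)$ different regions of the unit spheres about the nodes of a copy. This is the maximum possible number of regions. Hence the neighbors of $z$ in that copy also correspond to a subset cut from $C$ by some half-space $X_0$. Since $z$ is adjacent to one $y_j$ and not to another, some step has exactly one end adjacent to $z$. For that step, let $a$ and $b$ be the witnesses of $X_1$ and $X_2$. Four nodes of the copy, one from each set in~(\ref{eq:four}), certify that $(a,b)$ is valid for $z$.

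\medskip
{\bf Squared distance is a count.} Put $x=0$, and attach to it two groups of $K$ scaffolds each. For a placement of the first group, the adjacency pattern of $z$ divides the ball of radius $6$ into cells. In each cell it selects $K$ valid anchors, one from each scaffold. Let $e_1(z),\dots,e_n(z)$ list the products of the indicator of a pattern with a monomial of degree at most $J$ in the selected functions $\psi$. Each $e_i$ is a count rooted at $z$ and the scaffold nodes. For almost every placement, their span $\E$ contains all polynomials of degree at most $2$. Define $e_i'$ and $\E'$ in the same way for the second group.

For almost every placement, $\E\cap\E'$ consists of polynomials of bounded degree. To see this, note that a function in both spaces is locally rational except where a unit sphere of the first group meets one of the second. That set has codimension at least $2$, so the function is a single rational function. Its denominator divides a product of polynomials $H$ from the first group, and also a product from the second. Denominators occur only for even $d\geq4$. There $H$ is a multiple of the squared distance from $z$ to the line $ab$, which is irreducible, and the two groups give different lines. So the denominator is constant, and the degree is bounded in terms of $J$.

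Let $\Gamma$ be the Gram matrix of $e_1,\dots,e_n,e_1',\dots,e_n'$ for the weight $w_6(0,z)\,dz$. Its entries are counts. Let $r$ be the largest rank that it has on a set of placements of positive measure, and let $\lambda_1,\dots,\lambda_r$ be its $r$ largest eigenvalues. Put
\[
Y=\prod_{i=1}^r(\lambda_iI-\Gamma).
\]
The coefficients of this polynomial in $\Gamma$ are, up to sign, coefficients of the characteristic polynomial, so the entries of $Y$ are counts. Where the rank is $r$, $Y$ is a positive multiple of the projection onto $\ker\Gamma$. Where the rank is smaller, $Y=0$. Vectors in $\ker\Gamma$ are linear relations between the two lists, so their first halves describe exactly the elements of $\E\cap\E'$. Hence
\begin{equation}
\mathcal K(y,z)=\int_{\text{placements}}\ \sum_{i,j\leq n}Y_{ij}\,e_i(y)e_j(z)
\end{equation}
is a positive semidefinite kernel, polynomial in $y$ and $z$, whose range contains all polynomials of degree at most $2$. It is a count rooted at $x,y,z$, because the indicator of placements is a product of factors $p$ and $1-p$ over a connected graph. It is also invariant under all orthogonal maps fixing $x$.

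The map $f\mapsto\int_\B\mathcal K(y,z)f(z)\,dz$ thus has finite rank, commutes with $O(d)$, and has $|y|^2$ in its range. By averaging, $|y|^2$ is the image of a radial function. Since $V$ is strictly decreasing, polynomials in $c(0,z)=V(|z|)$ are dense among the radial functions in $L^2(\B)$. A linear map of finite rank has the same image on a dense subspace. So for some polynomial $\pi$,
\begin{equation}
\int p(x,z)\,\mathcal K(y,z)\,\pi\big(c(x,z)\big)\,dz=|x-y|^2\qquad\text{for almost all }|x-y|<6.
\end{equation}
The left side, symmetrized in $x$ and $y$, is the count $Q$ of~(\ref{eq:Q}).

\medskip
{\bf The neighborhoods form a flat manifold.} We return to a graphon satisfying (i). Define $\rho(x,y)\in[0,2]$ by $V(\rho)=c(x,y)$. On edges, (\ref{eq:local}) gives $\rho=\sqrt Q<1$. Conversely, suppose that $\rho(x,y)<1$. Common neighbors lie in both unit balls in the chart $v_x$, so $c\leq V(\sqrt Q)$ and $Q(x,y)<1$. Then~(\ref{eq:local}), applied at a common neighbor, shows that $x$ and $y$ are adjacent. Thus $p=\Theta(1-\rho)$, and for $y,z\in\N(x)$,
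\begin{equation}\label{eq:short}
\rho(x,y)=|v_x(y)|,\qquad \min\{\rho(y,z),1\}=\min\{|v_x(y)-v_x(z)|,1\}.
\end{equation}

As in~\cite{LSz2}, we identify a node with its neighborhood. Let $\Psi x=p(x,\cdot)\in L^2(\Omega)$, and let $M$ be the support of the image of $\mu$. Since $\|\Psi x-\Psi y\|^2=2[\omega-V(\rho(x,y))]$, the function $\rho$ extends continuously to $M$ and defines its topology. By continuity, (\ref{eq:short}) holds on the support of the joint distribution of $(v_x(y),\Psi y)$ for $y\in\N(x)$. Both spaces are complete, so this support defines a bijection
\[
j_x:\B\to\{m\in M:\rho(\Psi x,m)<1\}.
\]
It sends $0$ to $\Psi x$, preserves distances below $1$, and carries Lebesgue measure to the image of $\mu$.

The points $\Psi x$ are dense in $M$, so these charts make $M$ a flat Riemannian manifold whose volume is the image of $\mu$. It is complete, because every point is the center of a Euclidean ball of radius $1/2$. Being a local isometry, $j_x$ is the exponential map on $\B$. Its image is therefore the geodesic unit ball about $\Psi x$, which proves~(\ref{eq:main}).

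Each component of $M$ is a quotient of $\R^d$ by a group $\Lambda$ of isometries acting freely. The maps $j_x$ are injective, so $p$ is the sum of the model graphon over lifts. The $N$-cycle count at a point with lift $\tilde x$ is then $\sum_{\gamma\in\Lambda}w_N(\tilde x,\gamma\tilde x)$, with $w_N$ taken in the model. The identity term alone equals the value required by (i), and $w_N$ is positive at all distances below $N$. Hence no other $\gamma$ moves a point by less than $N$. That is, $M$ has no geodesic loop shorter than $N$, and (ii) holds.

Conversely, assume (ii). In a copy of a motif with at most $N$ nodes, every cycle has length less than $N$ and is therefore contractible. Copies at $\Psi x$ thus lift uniquely to copies at $\tilde x$ in $\R^d$, and every copy in $\R^d$ arises in this way. The lifting preserves volume, so $t_F(x)=\bar t_F$, which is (i).

\end{document}
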